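\documentclass[DIV9,a4paper]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,lmodern}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\autA}{\mathcal{A}}
\newcommand{\gR}{\mathcal{R}}
\newcommand{\gL}{\mathcal{L}}
\newcommand{\gJ}{\mathcal{J}}
\newcommand{\gK}{\mathcal{K}}
\newcommand{\abs}[1]{\lvert #1\rvert}

\title{A Short Construction of Long Chains \\ in Finite Transformation Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  \noindent
  {\sffamily\bfseries Abstract.} \
  Fleischer and Kufleitner proved that the syntactic semigroup of an $n$-state
  automaton over a fixed alphabet can contain chains of $\Omega(2^n/n^{9.5})$
  classes for each of Green's relations $\gR$, $\gL$ and $\gJ$. We give a short,
  self-contained proof. It rests on a single construction, which turns a device
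  that counts $m$ steps into one that counts about $4^m$ steps by listing bit
  strings in cool-lex order. Applying this construction twice to a directed
  path gives the theorem, with the better bound $\Omega(2^n/n^{3.5})$ and with
  the same automaton for all three relations.
\end{abstract}

\section{Introduction}

Fix a set $Q$ of $n$ \emph{states} and some maps from $Q$ to itself. The
products of these maps form a \emph{transformation semigroup} $S$. The standard
example is the \emph{transition semigroup} $T(\autA)$ generated by the letters
of a deterministic finite automaton $\autA$. For minimal $\autA$, this is the
syntactic semigroup of the accepted language. Even with few generators, $S$ can
be exponentially larger than $Q$, and one may ask how much of this growth can
show up in the ideal structure of $S$.

That structure is described by Green's preorders. Writing $S^1$ for $S$ together
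with a neutral element, they are given by
\begin{equation*}
  s \le_\gR t \iff s \in tS^1, \qquad
  s \le_\gL t \iff s \in S^1t, \qquad
  s \le_\gJ t \iff s \in S^1tS^1.
\end{equation*}
For $\gK \in \{\gR,\gL,\gJ\}$, the \emph{$\gK$-height} of $S$ is the largest
number of elements in a strictly descending chain with respect to $\le_\gK$.

Fleischer and Kufleitner~\cite{FK17,FK19} showed that the $\gR$-height never
exceeds $2^n$. Their main theorem states that each of the three heights can be
in $\Omega(2^n/n^{9.5})$ for minimal automata over a fixed alphabet. With
unboundedly many letters such a bound is easy: list the half-size subsets of
$Q$ and spend one letter on each step of the list, as Panteleev~\cite{Pan15} did
for the diameter of a semigroup. The difficulty is to produce the list with a
fixed alphabet. In~\cite{FK17} this is done in lexicographic order, by a program
that moves back and forth on a tape and uses three binary counters.
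Ryzhikov~\cite{Ryz25} later gave a simpler implementation of that technique,
which treats $\gR$-chains together with the diameter. His theorem on the
diameter is stated with an error term that absorbs polynomial factors.

The present proof differs from the one in~\cite{FK17} in three ways. First, we
list the subsets in the \emph{cool-lex order} of Ruskey and
Williams~\cite{RW09}, where a successor is obtained in one pass over the tape.
The head never turns back, no counter is ever decreased, and the whole program
is a table with four states. Second, counters need no construction of their
own, because the machine that lists subsets is itself a counter. Third, we
obtain a semigroup element all of whose factorizations into generators have the
same, exponential length. This gives the three kinds of chains at once, without
appeal to determinism of computations, injectivity or opposite semigroups.

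Several ideas are borrowed. From~\cite{FK17} we take token machines, the
verification of occupied cells by counting empty ones, the control by a single
token, and the use of an extra letter for minimality.
Lemma~\ref{lem:cool} is essentially the recursive description of cool-lex order
in~\cite{RW09}; we include its proof. The two rotations that we apply to the
tape are familiar from universal cycles for fixed-weight strings~\cite{RSW12},
and building large counters from small ones is a classical device, used for
instance by Lipton~\cite{Lip76}.

\begin{theorem}\label{thm:main}
  There are minimal automata $\autA_n$, $n \ge 1$, over an alphabet of $22$
  letters such that $\autA_n$ has $n$ states and the $\gR$-height, the
  $\gL$-height and the $\gJ$-height of $T(\autA_n)$ are all in
  $\Omega(2^n/n^{3.5})$.
\end{theorem}

\section{Preliminaries}

Maps act on the right and may be partial. If the letters of an alphabet act on
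a set $C$, then so do the words. For $R \subseteq C$, we write $R \cdot w$ for
the set of images of those elements of $R$ on which $w$ is defined. Always
$\abs{R \cdot w} \le \abs{R}$, and we call $w$ \emph{lossless} on $R$ if
equality holds. In this case all prefixes of $w$ are lossless on $R$ as well.
Automata are deterministic and complete. An automaton is \emph{minimal} if all
states are reachable and different states accept different sets of words.

All our chains come from the following observation.

\begin{proposition}\label{prop:longest}
  Let $w$ be a word of length $\ell$ over the generators of a semigroup $S$. If
  no longer word represents the same element, then the $\gR$-height, the
  $\gL$-height and the $\gJ$-height of $S$ are at least $\ell$.
\end{proposition}
\begin{proof}
  Let $p_i$ be the prefix of $w$ of length $i$, where $1 \le i \le \ell$. In
  $S$ we have $p_{i+1} \le_\gR p_i$, and hence $p_{i+1} \le_\gJ p_i$. If
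  $p_i \le_\gJ p_{i+1}$, then $p_i = x p_{i+1} y$ in $S$ for some possibly empty
  words $x,y$. Replacing the prefix $p_i$ of $w$ by $x p_{i+1} y$ would give a
  longer word for the same element. So $p_1,\dots,p_\ell$ is strictly descending
  for both $\le_\gJ$ and $\le_\gR$. By symmetry, the suffixes of $w$ are
  strictly descending for $\le_\gL$.
\end{proof}

\section{A Lower Bound for the Length of Chains}

We first reduce the theorem to the existence of long clocks with few cells, and
then build such clocks.

\subsection{Clocks in Transformation Semigroups}

As in~\cite{FK17}, a \emph{token machine} consists of a finite set $C$ of
\emph{cells} and a finite alphabet $I$ of \emph{instructions}, each acting as a
partial map on $C$. A \emph{configuration} is a subset of $C$, whose cells are
thought of as holding tokens.

A \emph{clock of length $\ell$} is a token machine with two configurations $A$
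and $B$ of equal size such that $A \cdot w = B$ for some $w \in I^*$, and every
such word $w$ has length exactly $\ell$. These words are the \emph{runs} of the
clock. For example, a directed path with $\ell$ edges is a clock of length
$\ell$ with $\ell+1$ cells and one instruction: a single token travels from the
first vertex to the last.

A clock can be shortened to any length $m \le \ell$. Take a run $ww'$ with
$\abs{w} = m$ and replace $B$ by $A \cdot w$, which has the same size. If
$A \cdot v = A \cdot w$, then $vw'$ is a run of the original clock, so
$\abs{v} = m$.

\begin{proposition}\label{prop:automaton}
  Suppose that there is a clock of length $\ell$ with at most $n-2$ cells and
  with $d$ instructions. Then there is a minimal $n$-state automaton $\autA$
  over $d+1$ letters such that all three heights of $T(\autA)$ are at least
  $\ell$.
\end{proposition}
\begin{proof}
  Take the states $1,\dots,n$ and assume $C \subseteq \{1,\dots,n-2\}$. Extend
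  each instruction by letting it fix $n-1$ and send to $n$ all other states on
  which it is undefined. Add a letter $\sigma$ with
  $i \cdot \sigma = \min(i+1,n)$. Thus every letter fixes $n$. Let $1$ be the
  initial state and $n-1$ the only final state. The powers of $\sigma$ reach all
  states, and state $i$ accepts $\sigma^e$ if and only if $i+e = n-1$. Hence the
  automaton is minimal.

  Let $w$ be a run and let $w'$ be any word that induces the same
  transformation of the states. Then $w'$ fixes $n-1$. So it does not contain
  $\sigma$, whose first occurrence would send $n-1$ to $n$. Moreover, $w$ is
  lossless on $A$, so $w'$ maps $A$ onto $B$ in the automaton. Since
  $n \notin B$, it does the same in the token machine. Therefore $w'$ is a run
  and $\abs{w'} = \ell$. Now Proposition~\ref{prop:longest} applies to $w$.
\end{proof}

\subsection{Cool-Lex Order}

Define a \emph{step} on bit strings by
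\begin{equation*}
  b\,u\,v \;\to\; u\,b\,v
  \qquad\text{for } b \in \{0,1\},\quad u \in 1^*0^+1,\quad v \in \{0,1\}^*.
\end{equation*}
In words, the first bit is taken out and reinserted behind the first factor
$01$ of the remaining string. This is the rule of~\cite{RW09} read backwards,
without its exceptional case. For example,
$1001 \to 0011 \to 0101 \to 1010 \to 0110$. A string has at most one successor,
and a step remains a step if the same suffix is appended to both sides.

\begin{lemma}\label{lem:cool}
  For all $s,t \ge 1$ there is exactly one sequence of steps from
  $1^{s-1}0^t1$ to $01^s0^{t-1}$, and it consists of $\binom{s+t}{s}-2$ steps.
\end{lemma}
\begin{proof}
  There is at most one sequence, because successors are unique and
  $01^s0^{t-1}$ has none. For existence we show, by induction on $s+t$, that
  \begin{equation*}
    1^{s-1}0^t1 \;\to^{p}\; 01^{s-1}0^{t-1}1 \;\to^{q}\; 01^s0^{t-1},
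    \qquad p = \tbinom{s+t-1}{s-1}-1,\quad q = \tbinom{s+t-1}{s}-1,
  \end{equation*}
  where the exponents count steps. This suffices, as $p+q = \binom{s+t}{s}-2$.

  If $s = 1$, then $p = 0$ and the first two strings agree. Otherwise one step
  leads from the first string to $(1^{s-2}0^t1)\,1$, and the case $(s-1,t)$
  provides $p-1$ more steps to $(01^{s-1}0^{t-1})\,1$.
  If $t = 1$, then $q = 0$ and the last two strings agree. Otherwise one step
  leads from the middle string to $(1^{s-1}0^{t-1}1)\,0$, and the case $(s,t-1)$
  provides $q-1$ more steps to $(01^s0^{t-2})\,0$.
\end{proof}

\subsection{Long Clocks from Short Clocks}

An instruction can test that a cell is empty, by being undefined on it, but it
has no such way to test that a cell is occupied. We therefore guess all bits
during a pass over the tape and test only the guessed zeros. Two clocks ensure
that $m$ zeros and $m$ ones are guessed. If the tape holds exactly $m$ zeros,
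this forces every guess to be correct. Let
\begin{equation*}
  f(m) = (2m+1)\left(\tbinom{2m}{m}-2\right).
\end{equation*}

\begin{proposition}\label{prop:step}
  If there is a clock of length at least $m \ge 1$ with $k$ cells and $d$
  instructions, then there is a clock of length $f(m)$ with $2m+2k+4$ cells and
  $4d+1$ instructions.
\end{proposition}
\begin{proof}
  Shorten the given clock to a clock $(C,I,A,B)$ of length $m$. The new machine
  has four disjoint parts: two copies $C_0,C_1$ of $C$, a \emph{control}
  $\{q_1,q_2,q_3,q_4\}$, and a \emph{tape} $\{c_1,\dots,c_{2m}\}$. We read a
  subset of the tape as a bit string whose $i$-th bit is $1$ if $c_i$ is
  occupied. For $j \in \{1,2\}$, let $\pi_j$ be the permutation of the tape with
  $c_j \mapsto c_{2m}$ and $c_i \mapsto c_{i-1}$ for $i > j$, which fixes $c_1$
  if $j = 2$. It moves the $j$-th bit of a string to the end.

  There is an instruction $(j,g,a)$ for every $j \in \{1,2\}$, every
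  \emph{guess} $g \in \{0,1\}$ and every $a \in I$. It acts as $a$ on $C_g$ and
  as the identity on $C_{1-g}$. On the tape it acts as $\pi_j$, except that it
  is undefined on $c_j$ if $g = 0$. One further instruction $r$ fixes the tape
  cells. On each copy of $C$, it maps $B$ bijectively onto $A$ and is undefined
  outside $B$. The action on the control is as follows, where a dash means
  undefined.
  \begin{center}
    \begin{tabular}{lcccc}
      \toprule
                & $q_1$ & $q_2$ & $q_3$ & $q_4$ \\
      \midrule
      $(2,0,a)$ & $q_2$ & $q_2$ & --    & --    \\
      $(2,1,a)$ & $q_1$ & $q_3$ & --    & --    \\
      $(1,g,a)$ & --    & --    & $q_4$ & $q_4$ \\
      $r$       & --    & --    & --    & $q_1$ \\
      \bottomrule
    \end{tabular}
  \end{center}
  Each part is mapped into itself, so a lossless word is lossless on each part.

  Call a string \emph{balanced} if it consists of $m$ zeros and $m$ ones. For
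  balanced $X$, let $[X]$ be the configuration with $X$ on the tape, $\{q_1\}$
  in the control and $A$ in both copies of $C$. A \emph{round} is a word that
  ends with $r$ and contains no other $r$. We prove two claims for balanced $X$.

  \medskip\noindent
  \emph{(1) If a round $w$ is lossless on $[X]$, then $\abs{w} = 2m+1$ and
  $[X] \cdot w = [Y]$ with $X \to Y$.}

  Since no token is lost, both copies of $C$ are in configuration $B$ when $r$
  is applied, and $[X] \cdot w = [Y]$ for some balanced $Y$. The instructions
  with guess $g$ thus perform a run on $C_g$, so there are exactly $m$ of them.
  Hence $\abs{w} = 2m+1$, and the string $G$ of all guesses in $w$ is balanced.

  The control token travels from $q_1$ to $q_4$ before $r$ is applied. By the
  table, $G$ has a proper prefix $u \in 1^*0^+1$ such that the first $\abs{u}$
  instructions have $j = 2$ and the other $2m-\abs{u}$ have $j = 1$. Write
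  $X = bxv$, where $b$ is a bit and $\abs{x} = \abs{u}$. Then the tape evolves as
  \begin{equation}\label{eq:pass}
    b\,x\,v \;\xrightarrow{\;\pi_2^{\abs{x}}\;}\; b\,v\,x
            \;\xrightarrow{\;\pi_1^{\abs{bv}}\;}\; x\,b\,v = Y.
  \end{equation}
  In particular, the $i$-th instruction moves to the end the bit that becomes
  the $i$-th bit of $Y$. If its guess is $0$, this bit is $0$, as otherwise a
  token would be lost. So $Y$ has a zero wherever $G$ has one. Both strings have
  exactly $m$ zeros, and therefore $Y = G$. This gives $x = u$ and $X \to Y$.

  \medskip\noindent
  \emph{(2) If $X \to Y$, then some round maps $[X]$ to $[Y]$.}

  Let $X = buv$ and $Y = ubv$ as in the definition of a step. Use the bits of
  $Y$ as guesses, with $j = 2$ for the first $\abs{u}$ instructions and $j = 1$
  for the others. Choose the third components so that each copy of $C$ performs
  a run, and finish with $r$. The control token returns to $q_1$.
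  By~\eqref{eq:pass} with $x = u$, every guess equals the bit being moved, so the
  tape loses no token and ends up holding $Y$.

  \medskip
  Now take $A' = [1^{m-1}0^m1]$ and $B' = [01^m0^{m-1}]$, which have equal size.
  By~(2) and Lemma~\ref{lem:cool}, some word maps $A'$ to $B'$. Any such word is
  lossless on $A'$, and it is a product of rounds followed by a word $z$ without
  $r$. By~(1), the word $z$ takes both copies of $C$ from $A$ to $A$. But no
  non-empty word over $I$ maps $A$ to $A$, since it could be put in front of a
  run to give a longer run. So $z$ is empty. By~(1) and Lemma~\ref{lem:cool},
  there are exactly $\binom{2m}{m}-2$ rounds, each of length $2m+1$. Hence $A'$
  and $B'$ make the new machine a clock of length $f(m)$.
\end{proof}

\subsection{Main Result}

It remains to apply Proposition~\ref{prop:step} twice.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  We may assume that $n$ is large, since for finitely many $n$ any minimal
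  $n$-state automaton will do. Let
  \begin{equation*}
    h = \lceil \log_4 n \rceil \qquad\text{and}\qquad
    m = \lfloor n/2 \rfloor - 4h - 9.
  \end{equation*}
  Stirling's formula gives $f(x) \in \Theta(\sqrt{x}\,4^x)$, so
  $f(h) \ge 4^h \ge n \ge m \ge 1$.

  Start from the directed path with $h$ edges. Proposition~\ref{prop:step} turns
  it into a clock of length $f(h) \ge m$ with $4h+6$ cells and $5$ instructions.
  A second application gives a clock of length $f(m)$ with $2m+8h+16 \le n-2$
  cells and $21$ instructions. By Proposition~\ref{prop:automaton}, there is a
  minimal $n$-state automaton over $22$ letters for which all three heights are
  at least $f(m)$. Finally, $4^h < 4n$ yields
  $4^m \ge 2^{n-19}/(4n)^4$. Together with $m \sim n/2$, this shows that
  $f(m) \in \Omega(2^n/n^{3.5})$.
\end{proof}

\end{document}
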